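\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Vanishing and blow-up of transmission eigenfunctions]
{Transmission eigenfunctions vanish at convex corners and blow up at
non-convex ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Computations indicate that interior transmission eigenfunctions tend
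  to zero at convex corners and to infinity at non-convex ones. We prove
  both phenomena, assuming of the eigenfunctions only that they are
  square integrable. On any convex domain they are bounded, vanish at
  all corners and edges, and are small at rounded corners. For almost
  every polygon and all but countably many constant refractive indices,
  every eigenfunction with a real eigenvalue blows up at every
  non-convex corner. On any Lipschitz domain with a straight non-convex
  edge, in any dimension, infinitely many eigenfunctions blow up for all
  but countably many constant indices, and all of them do for a generic
  variable index. We also find the critical angle for their
  $H^2$-smoothness on polygons.

  \medskip
  \noindent{\bf Keywords} interior transmission eigenfunction, corner
  singularity, blow-up, convex domain, clamped plate.

  \medskip
  \noindent{\bf Mathematics Subject Classification (2020)}: 35P25,
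  35B65 (primary); 35J40, 78A46 (secondary).
\end{abstract}

\maketitle

\section{Introduction and results}
The interior transmission problem describes the waves that a penetrable
medium fails to scatter. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded
Lipschitz domain and $V\in L^\infty(\Omega)$ the contrast of the medium.
A number $k\in\C\setminus\{0\}$ is a \emph{transmission eigenvalue},
with \emph{transmission eigenfunctions} $v,w\in L^2(\Omega)$, if
\begin{equation}\label{TE}
  \begin{cases}
    (\Delta+k^2)w=0 &\text{in }\Omega,\\
    (\Delta+k^2(1+V))v=0 &\text{in }\Omega,\\
    v-w\in H^2_0(\Omega),\quad \norm{w}_{L^2(\Omega)}=1.
  \end{cases}
\end{equation}
Extend $V$ and $u=v-w$ by zero. Then $u\in H^2(\R^n)$ and
\begin{equation}\label{source}
  (\Delta+k^2)u=-k^2Vv,\qquad (\Delta+k^2(1+V))u=-k^2Vw
  \qquad\text{in }\R^n,
\end{equation}
so for $k>0$ the function $Vv$ is a nonradiating source. There are
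infinitely many real eigenvalues if, for instance, $\inf V>0$
\cite{CGH}. See \cite{CVsurvey} for a recent survey.

This paper is about the behaviour of $v$ and $w$ at singular points of
$\partial\Omega$. Corner scattering \cite{BPS,EH} says that $w$ does not
continue across a corner as a solution. Free boundary methods extend
this to general singularities at which the continued wave is nonzero
\cite{CV,SS}. These results do not tell what $w$ does instead.
Bl{\aa}sten, Li, Liu and Wang \cite{BLLW} found numerically that it
vanishes at convex corners and blows up at non-convex ones.

The vanishing was proved by Bl{\aa}sten and Liu \cite{BL} when $w$ is
well approximated by Herglotz waves, and by Bl{\aa}sten \cite{Blasten}
when $w$ is $H^2$-smooth near the corner. Later work, such as \cite{DCL}
and the study of high curvature points in \cite{BLcurv}, also imposes
approximation or smoothness hypotheses on the eigenfunction. Such
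hypotheses lead to vanishing at non-convex corners too, so they cannot
account for the difference seen in the computations. Two problems were
accordingly posed in \cite{Blasten}: to prove the blow-up, and to find
the geometric conditions under which the eigenfunctions are
$H^2$-smooth.

\medskip
Our first theorem removes the a-priori hypotheses on the convex side. It
allows any convex singularity in any dimension. Theorem~\ref{thmConvex}
is a local and quantitative version which also covers rounded corners.
\begin{theorem}
  Let $\Omega$ be convex and let $V$ be H\"older-continuous and nowhere
  zero on $\overline\Omega$. Then all transmission eigenfunctions are
  bounded. If $\Omega$ has more than one supporting hyperplane at $x_c$,
  then $\abs{v(x)}+\abs{w(x)}\le C\abs{x-x_c}^\delta$ with $\delta>0$.
\end{theorem}

\medskip
The main result is on blow-up, for which we know of no earlier proof.
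This is a global question. The equations have bounded local solutions at
every corner, and on some symmetric polygons there are eigenfunctions
that stay bounded at a non-convex corner (Section~\ref{secPlates}). So
some exceptions must be allowed. The precise statement is
Theorem~\ref{thmBlowup}.
\begin{theorem}
  For almost every polygon, and all constants $V>-1$ outside a countable
  set, every eigenfunction with $k>0$ blows up at every non-convex
  corner.

  If $\Omega\subset\R^n$ has a straight non-convex corner or edge, then
  for all constants $V>-1$ outside a countable set, infinitely many
  eigenfunctions with $k>0$ blow up there. For a generic smooth
  nonvanishing $V$ all eigenfunctions do.
\end{theorem}
In particular, for all but countably many constant contrasts, a given
polygon is convex if and only if all its transmission eigenfunctions are
bounded.

\medskip
Finally, convexity is not the right condition for $H^2$-smoothness. The
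threshold is the angle $\omega_*\approx126.28^\circ$ known from the
theory of clamped plates \cite{BR}. See Theorem~\ref{thmH2}.
\begin{theorem}
  Let $\Omega$ be a polygon and $V$ smooth and nonvanishing. If all
  angles are less than $\omega_*$, then all eigenfunctions are in
  $H^2(\Omega)$. If some corner has angle greater than $\omega_*$, then
  for generic $V$ none of them is.
\end{theorem}

\medskip
The proofs start from the fact that $u$ solves a fourth order equation
with clamped boundary conditions. In convex sets we compare $u$ with
biharmonic functions at every scale. For the blow-up with constant $V$
we place the real eigenvalues on the analytic eigenvalue branches of the
self-adjoint operators $\Delta^2+a\Delta$. If only finitely many of the
relevant branches were singular at the corner, then a high frequency
limit would produce a square integrable solution of the Helmholtz
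equation in a non-convex sector, and there is none \cite{BFHT}. To reach
every eigenfunction of a polygon we follow the branches until the corner
is flat, and then let $a\to-\infty$.

We write $B_r=B(0,r)$, $\nabla^2$ for the Hessian and $\norm{\cdot}$ for
the $L^2$-norm.

\section{Biharmonic functions in cones and convex sets}
In this section we show that a clamped biharmonic function loses energy
over any long range of scales on which a convex set differs from a
half-space.

For an open set $D\not\ni0$ and $s\in\R$, let $\cV_s(D)$ be the
completion of $C_0^\infty(D)$ in the norm
\[
  \norm{u}_{\cV_s}^2=\sum_{j=0}^2\norm{\abs{x}^{j-2-s}\nabla^ju}^2,
\]
and let $\cW_s(D)$ be the dual of $\cV_{-s}(D)$. If $D$ is a bounded
Lipschitz domain with $0\in\partial D$, then Hardy's inequality gives
$\cV_s=\abs{x}^sH^2_0(D)$ and $\cW_s=\abs{x}^sH^{-2}(D)$. The next lemma
belongs to the theory of Kondratiev \cite{Kondratiev} and of Kozlov and
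Maz'ya, see \cite{KMR}. We include a proof.

\begin{lemma}\label{cone}
  Let $K\not\ni0$ be an open cone with vertex $0$. For all $s$ outside a
  discrete subset of $\R$,
  \begin{equation}\label{coneEst}
    \norm{u}_{\cV_s(K)}\le C\norm{\Delta^2u}_{\cW_s(K)},
    \qquad u\in\cV_s(K).
  \end{equation}
  If $K$ is convex and not a half-space, this holds for $s=n/2$.
\end{lemma}
\begin{proof}
  Let $G=K\cap\mathbb S^{n-1}$ and $\Lambda=-\Delta_S+(n/2-1)^2$, where
  $\Delta_S$ is the spherical Laplacian. If $u=\abs{x}^{2-n/2}U$ and
  $t=\log\abs{x}$, then $\Delta^2u=\abs{x}^{-2-n/2}L(\partial_t)U$ with
  \[
    L(z)=z^4-2z^2(\Lambda+1)+(\Lambda-1)^2\colon H^2_0(G)\to H^{-2}(G).
  \]
  For $\Re z$ bounded and $\abs{\Im z}$ large we have
  $\Re\langle L(z)\phi,\phi\rangle\ge
  c(\norm{\phi}_{H^2}^2+\abs{z}^4\norm{\phi}^2)$. The differences
  $L(z)-L(z')$ are compact. By the analytic Fredholm theorem, $L(z)$ is
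  invertible except at finitely many points of each vertical strip, and
  there it has a kernel. The norm $\norm{u}_{\cV_s}$ is equivalent to
  $\norm{e^{-st}U}_{H^2(\R\times G)}$. So Plancherel's theorem in $t$
  gives \eqref{coneEst} if the line $\Re z=s$ contains no such point.

  Now let $K$ be convex and not a half-space. Suppose that
  $L(z)\phi=0$, $\norm{\phi}=1$ and $\Re z=n/2$. The set $G$ lies in a
  hemisphere, whose first Dirichlet eigenvalue is $n-1$. Hence
  $b=\langle(\Lambda+1)\phi,\phi\rangle\ge n^2/4+1$. We have
  $z^4-2bz^2+\norm{(\Lambda-1)\phi}^2=0$. If $z^2$ is not real, this
  forces $\Re z^2=b$, whereas $\Re z^2\le n^2/4$. Thus $z=n/2$ and
  $L(z)=\Delta_S(\Delta_S+2n)$.

  The two terms of $\tilde\phi(x)=\phi(x)+\phi(-x)$ live on disjoint
  hemispheres, so
  $\langle\Delta_S(\Delta_S+2n)\tilde\phi,\tilde\phi\rangle=0$. This
  operator vanishes on spherical harmonics of degrees $0$ and $2$ and is
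  positive on the other even degrees. Therefore $\tilde\phi$ is a
  quadratic polynomial. It vanishes on an open subset of the sphere, so
  $\phi=0$, a contradiction.
\end{proof}

Let $D$ be open and convex with $0\in\partial D$, and put
\[
  \Theta(r)=\frac{\abs{D\cap B_r}}{\abs{B_r}},\qquad
  E_h(r)=r^{-n/2}\norm{\nabla^2h}_{L^2(B_r)}.
\]
By convexity $\Theta$ is non-increasing and at most $1/2$. We call $h$
\emph{clamped biharmonic in} $B_r$ if $h\in H^2(B_r)$, $h=0$ in
$B_r\setminus D$ and $\Delta^2h=0$ in $D\cap B_r$.

\begin{lemma}[Mayboroda and Maz'ya]\label{MM}
  Let $\Theta(r)\ge\eta>0$ and let $h$ be clamped biharmonic in $B_r$.
  Then $\abs{\nabla^2h}\le CE_h(r)$ in $B_{cr}$, where $c,C>0$ depend
  only on $n$ and $\eta$. Consequently $E_h(\rho)\le CE_h(r)$ for all
  $\rho\le r$.
\end{lemma}
This is the local estimate of \cite[Theorem~1.1]{MM} combined with
Poincar\'e's inequality. It is stated there for $H^2_0$-solutions whose
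right-hand side is a test function vanishing near the origin. To apply
it, multiply $h$ by a cutoff $\chi$ and approximate $\Delta^2(\chi h)$
in $H^{-2}$ by such test functions.

\begin{proposition}\label{decay}
  Given $\eta>0$ there is $q=q(n,\eta)\in(0,1)$ such that
  \[
    E_h(qr)\le\tfrac14E_h(r)
  \]
  whenever $\Theta(r)\ge\eta$, $\Theta(qr)\le\frac12-\eta$ and $h$ is
  clamped biharmonic in $B_r$.
\end{proposition}
\begin{proof}
  Otherwise there are counterexamples $D_j,h_j$ with $r=1$, $q_j\to0$,
  $E_{h_j}(1)=1$ and $E_{h_j}(q_j)>1/4$. By Lemma~\ref{MM} the Hessians
  of $h_j$ are uniformly bounded in $B_c$, and $E_{h_j}\ge c'>0$ on
  $[q_j,1]$. Divide $[q_j,1]$ into $m_j$ intervals of the form
  $[s/N_j,sN_j]$, where $m_j,N_j\to\infty$. On one of them, say with
  $s=s_j$, the monotone function $\Theta_j$ varies by at most $1/m_j$.

  Along a subsequence the sets $\overline{D_j}/s_j$ converge locally in
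  the Hausdorff sense to a closed convex set. Its density in $B_\rho$ is
  independent of $\rho$ and lies in $[\eta,\frac12-\eta]$. So its
  interior $K$ is a convex cone and not a half-space. The functions
  $s_j^{-2}h_j(s_jx)$ subconverge in $C^1_{loc}$ to a function $h$ with
  $\abs{\nabla^ih}\le C\abs{x}^{2-i}$, $i\le2$, which is biharmonic in
  $K$ and zero outside. By interior estimates the Hessians converge
  pointwise off $\partial K$. They are bounded, so $E_h(1)\ge c'$.

  Let $\chi_N$ be a standard cutoff equal to one for
  $1/N\le\abs{x}\le N$ and supported in $1/(2N)\le\abs{x}\le2N$. For
  $\psi\in C_0^\infty(K)$,
  \[
    \int\Delta(\chi_Nh)\Delta\psi\,dx
    =\int\big([\Delta,\chi_N]h\,\Delta\psi
      -\Delta h\,[\Delta,\chi_N]\psi\big)\,dx .
  \]
  Hence \eqref{coneEst} bounds $\norm{\chi_Nh}_{\cV_{n/2}}$ by a
  constant times the $\cV_{n/2}$-norm of $h$ over the two dyadic shells
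  where $\nabla\chi_N\ne0$. The latter is bounded in $N$, so
  $\norm{h}_{\cV_{n/2}}<\infty$. Then the norms over the shells tend to
  zero, and $h=0$. This contradicts $E_h(1)\ge c'$.
\end{proof}

\section{Detecting a corner singularity}
Use polar coordinates $(r,\theta)$ in $\R^2$ and let
$\cC=\{r>0,\ \abs{\theta}<\omega/2\}$, $0<\omega<2\pi$. We call
$x_c\in\partial\Omega$ an \emph{edge point of angle} $\omega$ if, after
a rigid motion, $x_c=0$ and $\Omega$ agrees with $\cC\times\R^{n-2}$ in
a product $Q=B'\times B''$ of balls centred at the origin. We write
$x=(x',x'')$ accordingly. When $n=2$ the second factor is absent and
$x_c$ is a corner.

Let $z$ be a root, with $\Re z>0$, of
\begin{equation}\label{root}
  \sin z\omega+z\sin\omega=0,
\end{equation}
and let
\[
  g(\theta)=\cos\tfrac{(z-1)\omega}2\cos(z+1)\theta
           -\cos\tfrac{(z+1)\omega}2\cos(z-1)\theta .
\]
Then $g=g'=0$ at $\pm\omega/2$, and the functions $r^{1\pm z}g(\theta)$
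are biharmonic in $\cC$. Also $g\not\equiv0$ if $\omega\ne\pi$.

For $\pi\le\omega<2\pi$ we single out one root. The function $Z^{-1}\sin
Z$ has negative derivative on $(0,\pi]$, so \eqref{root} has exactly one
root $z(\omega)\in(0,\pi/\omega]$. It is analytic in $\omega$, also
across $\omega=\pi$. There $z=1$ and $g=1+\cos2\theta$, while
$z(\omega)<1$ for $\omega>\pi$. With $z=z(\omega)$ put
\[
  \zeta=r^{1-z}g(\theta).
\]
This function is bounded near the vertex but not in $H^2$ there.

Suppose $U\in H^2(B')$ vanishes outside $\cC$ and
$\Delta^2U\in L^2(\cC\cap B')$. Take $\chi\in C_0^\infty(B')$ equal to
one near $0$ and define
\begin{equation}\label{ell}
  \ell(U)=\int_\cC\big(\chi\zeta\,\Delta^2U-\Delta U\,[\Delta,\chi]\zeta
  +\Delta\zeta\,[\Delta,\chi]U\big)\,dx'.
\end{equation}
Testing against a dual singular function is the classical way of
extracting a singular coefficient \cite{MP}.

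\begin{lemma}\label{functional}
  The number $\ell(U)$ does not depend on $\chi$, and
  $\ell(U(t\,\cdot))=t^{1+z}\ell(U)$ for $t>0$. If
  $\norm{\nabla^2U}_{L^2(B_\varepsilon)}=o(\varepsilon^z)$ as
  $\varepsilon\to0$, then $\ell(U)=0$. If $\omega=\pi$ and $U|_\cC$ is
  smooth up to the boundary near $0$, then $\ell(U)=2\pi\Delta U(0)$.
\end{lemma}
\begin{proof}
  If $\chi$ instead vanishes near $0$, then $\chi\zeta$ and $\chi U$ are
  in $H^2_0(\cC\cap B')$. The integral \eqref{ell} then equals
  $\int\Delta\zeta\,\Delta(\chi U)=0$. This proves the independence of
  $\chi$, and the scaling follows by a change of variables.

  Use the cutoff $\chi(\cdot/\varepsilon)$. The first term of
  \eqref{ell} tends to zero with $\varepsilon$. By Poincar\'e's
  inequality the other two are at most
  $C\varepsilon^{-z}\norm{\nabla^2U}_{L^2(B_{C\varepsilon})}$. This
  proves the second claim. In the last one
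  $U=\frac12\Delta U(0)x_1^2+O(r^3)$, so it is enough to compute
  $\ell(x_1^2)$. For radial $\chi$ the first two terms give zero and the
  third is
  \[
    -4\int_{-\pi/2}^{\pi/2}\cos2\theta\cos^2\theta\,d\theta
    \int_0^\infty\big((r\chi')'+4\chi'\big)\,dr=4\pi.\qedhere
  \]
\end{proof}

We pass to edges by integrating along them, as in \cite{Blasten}. Let
$\cD(\Omega)=\{u\in H^2_0(\Omega):\Delta^2u\in L^2(\Omega)\}$ with the
graph norm. For $\varphi\in C_0^\infty(B'')$ set
\[
  T_\varphi u(x')=\int u(x',x'')\varphi(x'')\,dx'',\qquad
  \ell_\varphi(u)=\ell(T_\varphi u).
\]
If $n=2$ we take $\varphi=1$ and $\ell_\varphi=\ell$.

\begin{lemma}\label{reduction}
  Let $0$ be an edge point of angle $\omega>\pi$. Then $\ell_\varphi$ is
  defined on $\cD(\Omega)$, vanishes on $C_0^\infty(\Omega)$, and
  \begin{equation}\label{ellEst}
    \Big\lvert\ell_\varphi(u)-\int_\Omega\chi\zeta\varphi\,\Delta^2u\,dx
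    \Big\rvert\le C\norm{u}_{H^2},
  \end{equation}
  where $C$ depends only on $\omega,\chi,\varphi$. If $u=v-w$ comes from
  \eqref{TE} with constant $V$, and $v$ or $w$ is in $L^p(\Omega\cap Q)$
  with $p=2/(1-z(\omega))$, then $\ell_\varphi(u)=0$.
\end{lemma}
\begin{proof}
  In $\cC\cap B'$ we have
  $\Delta^2T_\varphi u=T_\varphi\Delta^2u-2\Delta T_{\Delta\varphi}u
  -T_{\Delta^2\varphi}u$. Together with Lemma~\ref{functional} this
  gives the first three claims. In the last one $u\in\cD(\Omega)$,
  because $(\Delta+k^2)(\Delta+k^2(1+V))u=0$ in $\Omega$. Elliptic
  regularity and \eqref{source} give $u\in W^{2,p}_{loc}(Q)$. By
  H\"older's inequality
  $\norm{\nabla^2T_\varphi u}_{L^2(B_\varepsilon)}
  =o(\varepsilon^{1-2/p})=o(\varepsilon^z)$, and Lemma~\ref{functional}
  applies.
\end{proof}

\medskip
For $a\in\R$ let $H(a)=\Delta^2+a\Delta$ with domain $\cD(\Omega)$. This
is a self-adjoint holomorphic family of type (A) with compact resolvent.
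By \cite[Theorem~VII.3.9]{Kato} it has eigenvalues $\mu_j(a)$ and an
orthonormal basis of eigenfunctions $u_j(a)$ that are real-analytic on
$\R$, the latter with values in $\cD(\Omega)$. Note that $\mu_j(0)>0$
and $\mu_j'=-\norm{\nabla u_j}^2<0$. Given a non-convex edge point and
$Q$, call the index $j$ \emph{singular} if
$a\mapsto\ell_\varphi(u_j(a))$ is not identically zero for some
$\varphi\in C_0^\infty(B'')$.

The next proof uses the theorem of Bonnet-Ben Dhia, Fliss, Hazard and
Tonnoir \cite{BFHT}: \emph{if $\omega>\pi$, $\kappa>0$ and
$f\in L^2(\cC)$ solves $(\Delta+\kappa)f=0$ in $\cC$, then $f=0$.} No
boundary condition is needed.

\begin{proposition}\label{manyBranches}
  Let $0$ be an edge point of angle $\omega>\pi$ and let
  $0<\gamma<1/4$. There are infinitely many singular $j$ such that
  $\mu_j(a)<-\gamma a^2$ for some $a>0$.
\end{proposition}
\begin{proof}
  Suppose there are only $J$. Divide $(-1/4,-\gamma)$ into $J+1$ equal
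  intervals. Along a sequence $a\to\infty$ one and the same of them, say
  $(\mu-\varepsilon,\mu+\varepsilon)$, contains no number
  $\mu_j(a)/a^2$ with $j$ singular.

  Let $\Omega_a=\sqrt a\,\Omega$ and $H_a=\Delta^2+\Delta$ on
  $\cD(\Omega_a)$. Its eigenvalues are $\mu_j(a)/a^2$, and its
  eigenfunctions $\tilde u_j$ are dilates of the $u_j(a)$. Fix $\chi$
  and $\varphi$ with $\int\varphi=1$, independent of $a$. By the scaling
  in Lemma~\ref{functional}, $\ell_\varphi(\tilde u_j)=0$ if $j$ is not
  singular and $a\ge1$. From \eqref{ellEst} and
  $\norm{\Delta u}^2\le\norm{\Delta^2u}\norm{u}$ we get
  $\abs{\ell_\varphi(u)}\le C(\norm{H_au}+\norm{u})$. Here and below the
  constants are independent of $a$. Let $\Pi$ be the orthogonal
  projection onto the closed span of the singular $\tilde u_j$. The gap
  around $\mu$ gives
  \[
    \abs{\ell_\varphi(u)}=\abs{\ell_\varphi(\Pi u)}
    \le C\big(\norm{H_a\Pi u}+\norm{\Pi u}\big)
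    \le C'\norm{(H_a-\mu)u}.
  \]
  So there is $f_a\in L^2(\Omega_a)$ with $\norm{f_a}\le C'$ and
  \begin{equation}\label{dual}
    \ell_\varphi(u)=\int_{\Omega_a}f_a\,(\Delta^2+\Delta-\mu)u\,dx,
    \qquad u\in\cD(\Omega_a).
  \end{equation}
  Taking $u\in C_0^\infty(\Omega_a)$ shows that
  $(\Delta^2+\Delta-\mu)f_a=0$.

  Put $F_a=f_a-\chi\zeta\varphi$. By \eqref{ellEst} and \eqref{dual},
  \[
    \Big\lvert\int_{\Omega_a}F_a\,(\Delta^2+1)u\,dx\Big\rvert
    \le C\norm{u}_{H^2},\qquad u\in\cD(\Omega_a).
  \]
  By the Riesz representation theorem this integral equals
  $\int(\Delta G_a\Delta u+G_au)=\int G_a(\Delta^2+1)u$, where $G_a$ is
  bounded in $H^2_0(\Omega_a)$. Since $\Delta^2+1$ maps $\cD(\Omega_a)$
  onto $L^2$, we have $F_a=G_a$. A weak limit therefore gives, on the
  wedge $W=\cC\times\R^{n-2}$, a function
  \[
    f=\chi\zeta\varphi+F,\quad F\in H^2(W),\qquad
    (\Delta+\kappa_1)(\Delta+\kappa_2)f=0 .
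  \]
  Here $\kappa_1+\kappa_2=1$ and $\kappa_1\kappa_2=-\mu\in(0,1/4)$, so
  $\kappa_1,\kappa_2>0$.

  Take the Fourier transform in $x''$; if $n=2$ omit this and read
  $\xi=0$. We can choose a small $\xi$ such that
  $\hat\varphi(\xi)\ne0$, $\kappa_i'=\kappa_i-\abs{\xi}^2>0$, and
  $f_\xi=\hat f(\cdot,\xi)$ satisfies
  \[
    f_\xi-\hat\varphi(\xi)\chi\zeta\in H^2(\cC),\qquad
    (\Delta+\kappa_1')(\Delta+\kappa_2')f_\xi=0\quad\text{in }\cC.
  \]
  The sector $\cC+(1,0)\subset\cC$ stays away from the origin, so
  $f_\xi$ is in $H^2$ there. Apply \cite{BFHT} on this sector, first to
  $(\Delta+\kappa_2')f_\xi$ and then to $f_\xi$. We get $f_\xi=0$ on it,
  and by analyticity on $\cC$. Hence $\chi\zeta\in H^2(\cC)$, which is
  false.
\end{proof}

\medskip
Next we vary the domain. For $N\ge4$ let $\cP_N\subset\R^{2N}$ be the
open set of counterclockwise vertex lists $(p_1,\dots,p_N)$ of simple
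polygons. Angles equal to $\pi$ are allowed. Let $\omega(P)$ be the
angle of $P$ at $p_1$. If $\omega(P)\ge\pi$, call $(P,a)$ \emph{good} if
all eigenvalues of $H(a)$ on $P$ are simple and the functional $\ell$ at
$p_1$ is nonzero on every eigenfunction.

We need two known facts. Polygons with simple Dirichlet Laplace spectrum
are dense among those with any given number of vertices, triangles
included \cite{HJ1,HJ2}. Every simple polygon can be joined to a convex
one by a path in $\cP_N$ \cite{CDR}.

\begin{proposition}\label{polygons}
  For almost every $P\in\cP_N$ with $\omega(P)>\pi$, the pair $(P,a)$ is
  good for all but countably many $a$.
\end{proposition}
\begin{proof}
  \emph{Step 1. If a line segment $t\mapsto(P_t,a_t)$ in
  $\{\omega\ge\pi\}\times\R$ has one good point, then all but countably
  many of its points are good.}

  Fix $t_0$. Use a partition of unity to build a compactly supported
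  vector field $X$ which equals $\dot p_i$ at each vertex $p_i$ of
  $P_{t_0}$, is affine on each side and is smooth away from the
  vertices, with $X-\dot p_i$ positively homogeneous of degree one in
  $x-p_i$ near $p_i$. For $t$ near $t_0$ the map
  $\Phi_t=\mathrm{id}+(t-t_0)X$ is bi-Lipschitz from $P_{t_0}$ onto
  $P_t$. Since $\abs{\nabla^2X}\le C/\min_i\abs{x-p_i}$, Hardy's
  inequality shows that $\Phi_t$ identifies the spaces $H^2_0$. It also
  shows that the pulled back forms
  $\norm{\Delta u}^2-a_t\norm{\nabla u}^2$ and $\norm{u}^2$ are
  holomorphic in $t$ as bounded forms on $H^2_0(P_{t_0})$ and
  $L^2(P_{t_0})$, respectively.

  Thus the resolvents are unitarily equivalent to a holomorphic family
  of compact self-adjoint operators. By Rellich's theorem
  \cite[\S VII.3]{Kato} each eigenvalue splits locally into analytic
  branches $\mu(t)$, with normalized eigenfunctions $u(t)$ such that
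  $u(t)\circ\Phi_t$ is analytic in $H^2_0$. Differentiating the forms
  gives $\abs{\mu'}\le C(1+\abs{\mu})$, so every branch continues along
  the whole segment. The branches are distinct at the good point, and
  therefore off a countable set.

  In \eqref{ell} use the cutoff $\chi\circ\Phi_t^{-1}$, substitute
  $\Delta^2u=\mu u-a_t\Delta u$, and pull back by $\Phi_t$. Near $p_1$
  the function $\zeta$ becomes $r^{1-z(\omega(P_t))}$ times a smooth
  function of $\theta$ that is holomorphic in $t$. Hence
  $\abs{\ell(u(t))}^2$ is real-analytic along each branch. It is nonzero
  at the good point, and the claim follows.

  \smallskip
  \emph{Step 2. Among the $P$ with $\omega(P)=\pi$, those for which some
  $(P,a)$ is good are dense.}

  Such a $P$ is an $(N-1)$-gon $\Omega$ with a marked point $p_1$ on an
  open side $S$. We may assume that the Dirichlet spectrum of $\Omega$
  is simple. Let $a=-1/\varepsilon$ and
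  $\nu_j(\varepsilon)=\varepsilon\mu_j(a)$, $\varepsilon>0$. Then
  \[
    \varepsilon\Delta^2u_j-\Delta u_j=\nu_ju_j,\qquad
    \nu_j=\varepsilon\norm{\Delta u_j}^2+\norm{\nabla u_j}^2,\qquad
    \nu_j'=\norm{\Delta u_j}^2>0.
  \]
  So $\nu_j$ has a finite limit as $\varepsilon\to0$. Along a
  subsequence each $u_j$ converges, weakly in $H^1_0$ and strongly in
  $L^2$, to a Dirichlet eigenfunction $e_j$ with eigenvalue $\nu_j(0+)$.
  The $e_j$ are orthonormal, so the numbers $\nu_j(0+)$ are distinct.
  Hence $H(a)$ has simple spectrum for all but countably many $a$.

  The $u_j$ are smooth up to $S$. Suppose that $y=\Delta u_j(a)$
  vanishes on an open interval $I\subset S$ for all $a$. Let $\chi$ be a
  real cutoff that equals one near a point of $I$ and whose support
  meets $\partial\Omega$ only in $I$. Testing
  $\varepsilon\Delta y-y=\nu_ju_j$ with $\chi^2\bar y$ gives
  \[
    \norm{\chi y}^2\le\varepsilon\norm{y\nabla\chi}^2
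    +\nu_j\norm{\chi u_j}\norm{\chi y}\le C+C\norm{\chi y}
  \]
  for $\varepsilon\le1$. Thus $\chi u_j$ is bounded in $H^2_0$, and
  $\chi e_j\in H^2_0(\Omega)$. Then $e_j$ has zero Cauchy data on a
  piece of $I$, which is impossible.

  Therefore, for each $j$, the points $p\in S$ with
  $\Delta u_j(a)(p)\ne0$ for some $a$ form a dense open set. By Baire's
  theorem a small move puts $p_1$ in all these sets. By
  Lemma~\ref{functional} none of the analytic functions $\ell(u_j(a))$
  is then identically zero. So some $(P,a)$ is good.

  \smallskip
  \emph{Step 3.} Let $\mathcal O$ be a component of
  $\{P\in\cP_N:\omega(P)>\pi\}$. A path to a convex polygon leaves
  $\mathcal O$ at a point where $\omega=\pi$. The function $\omega$ has
  no critical points, so near this point $\mathcal O$ is one side of the
  hypersurface $\{\omega=\pi\}$. Step~2 gives a good pair over this
  piece of hypersurface. Step~1, applied to a short transversal segment,
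  gives a good point in $\mathcal O\times\R$.

  The good points of $\mathcal O\times\R$ form a $G_\delta$ set, since
  the conditions on each ordered eigenvalue are open. By Step~1 and
  polar coordinates, a ball in $\mathcal O\times\R$ that contains one
  good point consists almost entirely of good points. By connectedness
  almost every point of $\mathcal O\times\R$ is good. So almost every
  $P\in\mathcal O$ has a good value of $a$, and we apply Step~1 with $P$
  fixed.
\end{proof}

\medskip
Lastly we vary the contrast. Let $\mathcal A$ be the set of real
$V\in C^\infty(\overline\Omega)$ with $V>-1$ and $V\ne0$ at every point
of $\overline\Omega$. A property is \emph{generic} if it holds on a
countable intersection of dense open subsets of the Baire space
$\mathcal A$. With $\sigma=1/V$ and $\lambda=k^2$, equations \eqref{TE}
and \eqref{source} imply that $u\ne0$ and
\[
  A_\sigma(\lambda)u:=(\Delta+\lambda)\sigma(\Delta+\lambda)u
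  +\lambda(\Delta+\lambda)u=0\qquad\text{in }\Omega.
\]

\begin{proposition}\label{generic}
  Let $0$ be an edge point of angle $\omega\ne\pi$, let $z$ be a root of
  \eqref{root} with $\Re z>0$, and let $s>\Re z-1+n/2$. For generic
  $V\in\mathcal A$, the operator $A_\sigma(\lambda)$ is injective on
  $\cV_s(\Omega)$ for every $\lambda\in\C$.
\end{proposition}
\begin{proof}
  After decreasing $s$ slightly we may assume that \eqref{coneEst} holds
  in the wedge. We claim that
  $A_\sigma(\lambda)\colon\cV_s(\Omega)\to\cW_s(\Omega)$ has closed
  range, finite-dimensional kernel and negative index.

  The operator $A_\sigma(0)=\Delta\sigma\Delta$ is an isomorphism
  $H^2_0\to H^{-2}$, since $\sigma$ has one sign. For a cutoff $\chi$
  equal to one near $0\in\R^n$, write
  \[
    \sigma(0)\Delta^2(\chi u)=\chi A_\sigma(0)u+[A_\sigma(0),\chi]u
    +\Delta\big((\sigma(0)-\sigma)\Delta(\chi u)\big)
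  \]
  and apply \eqref{coneEst}. The last term is absorbed if $\chi$ has
  small support. The commutator is supported away from $0$, so it is
  controlled by $\norm{u}_{H^2}\le C\norm{A_\sigma(0)u}_{\cW_s}$, and so
  is $(1-\chi)u$. Hence $A_\sigma(0)$ is bounded below on $\cV_s$.
  Joining $\sigma$ to the constant $\sigma(0)$ by a segment shows that
  it has the same index as $\Delta^2$. The function $h=\chi\,r^{1+z}g$,
  where $r=\abs{x'}$, lies in $H^2_0(\Omega)\setminus\cV_s$. But
  $\Delta^2h$ vanishes near $0$ and so lies in $\cW_s$. By uniqueness in
  $H^2_0$ it is not in $\Delta^2\cV_s$, so the index is negative.
  Finally $A_\sigma(\lambda)-A_\sigma(0)$ is compact, because the
  embeddings $H^2_0\subset L^2\subset H^{-2}$ are. The claim follows
  from the stability of the index \cite[\S IV.5]{Kato}.

  Fix $R>0$. The set of $V$ for which $A_\sigma(\lambda)$ is injective
  for all $\abs{\lambda}\le R$ is open, since these operators are then
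  bounded below. It remains to show that it is dense. Fix $V$. By the
  analytic Fredholm theorem in $H^2_0$, injectivity fails at only
  finitely many $\lambda_i$ in this disc. For such a $\lambda_i$ let $Y$
  be the kernel and $d=\dim Y$. Choose a space $Y'\subset\cV_{-s}$ of
  dimension $d+1$ that annihilates the range. Its elements solve
  $A_\sigma(\lambda_i)u'=0$ in $\Omega$.

  If $u$ is a nonzero element of $Y$ or $Y'$, then
  $y=\sigma(\Delta+\lambda_i)u$ solves $(\Delta+\lambda_i(1+V))y=0$.
  Moreover $y\not\equiv0$, as otherwise the zero extension of $u$ would
  solve the Helmholtz equation in $\R^n\setminus\{0\}$. By unique
  continuation $y$ vanishes on no open set. By compactness of the unit
  spheres of $Y$ and $Y'$, there are real
  $\psi_1,\dots,\psi_J\in C_0^\infty(\Omega)$ such that the numbers
  \begin{equation}\label{transversal}
    \int_\Omega\psi_j\,(\Delta+\lambda_i)u\,(\Delta+\lambda_i)u'\,dx,
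    \qquad j=1,\dots,J,
  \end{equation}
  are not all zero, for any $i$ and any nonzero $u\in Y$, $u'\in Y'$.
  Put $\sigma_t=\sigma+\sum t_j\psi_j$ for $t\in\C^J$.

  Let $\Pi$ be a bounded projection onto the range of
  $A_\sigma(\lambda_i)$. For $(\lambda,t)$ near $(\lambda_i,0)$, the
  operator $\Pi A_{\sigma_t}(\lambda)$ maps $Y^\perp$ isomorphically
  onto this range. So its kernel is $S(\lambda,t)Y$, with $S$
  holomorphic and $S(\lambda_i,0)=\mathrm{id}$. If
  $A_{\sigma_t}(\lambda)$ is not injective, then some point $[u]$ of the
  projective space of $Y$ satisfies the $d+1$ holomorphic equations
  \[
    \langle A_{\sigma_t}(\lambda)S(\lambda,t)u,u'\rangle=0,
    \qquad u'\in Y'.
  \]
  Their $t$-derivatives at $(\lambda_i,0)$ are the numbers
  \eqref{transversal}, and so have rank $d+1$ for every $[u]$. Hence the
  solutions $(\lambda,t,[u])$ with $(\lambda,t)$ near $(\lambda_i,0)$
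  form a complex manifold of dimension $1+J+(d-1)-(d+1)=J-1$. Its
  projection to $\C^J$ is covered by countably many local analytic
  hypersurfaces \cite[\S3.8]{Chirka}, and so meets $\R^J$ in a null set.
  Away from the $\lambda_i$, injectivity persists for small $t$. Thus
  for almost every small real $t$ the operator $A_{\sigma_t}(\lambda)$
  is injective on the whole disc.
\end{proof}

\section{Theorems}
\begin{theorem}[Vanishing at convex corners]\label{thmConvex}
  Let $x_c\in\partial\Omega$ and assume that $D=\Omega\cap B(x_c,R)$ is
  convex with $\abs{D}\ge\eta\abs{B_R}$, $\eta>0$. Let
  $V\in C^\alpha(\overline D)$, $0<\alpha\le1$, have no zeros in
  $\overline D$. Let $v,w$ solve \eqref{TE} and put
  $M=\norm{v}+\norm{w}$. There are $C,\rho_0,\delta>0$ such that
  $\abs{v}+\abs{w}\le CM$ in $\Omega\cap B(x_c,\rho_0)$, and
  \[
    \abs{v}+\abs{w}\le CM\rho^\delta
    \qquad\text{in }\Omega\cap B(x_c,\rho)
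  \]
  for every $\rho\le\rho_0$ satisfying
  \begin{equation}\label{deficit}
    \abs{\Omega\cap B(x_c,\rho)}\le(\tfrac12-\eta)\abs{B_\rho}.
  \end{equation}
  Here $\delta$ depends only on $n,\eta$. The constants $C,\rho_0$
  depend also on $k,R,\alpha$ and on bounds for $\norm{V}_{C^\alpha(D)}$
  and $\norm{1/V}_{L^\infty(D)}$.
\end{theorem}
If $D$ has two supporting hyperplanes at $x_c$, then \eqref{deficit}
holds for all $\rho$ once $\eta$ is small. So
$\abs{v(x)}+\abs{w(x)}\le CM\abs{x-x_c}^\delta$. If a corner is rounded
off at scale $\varepsilon$, then \eqref{deficit} holds with $\rho$
comparable to $\varepsilon$, and the bound at the tip is
$CM\varepsilon^\delta$.

\begin{proof}
  Let $r_0\le\min(1,R/8)$ be small. For
  $y\in\partial\Omega\cap B(x_c,r_0)$ and $r\le r_0$ write
  $E_f(y,r)=r^{-n/2}\norm{\nabla^2f}_{L^2(B(y,r))}$. By convexity
  $\abs{D\cap B(y,r)}\ge2^{-n}\eta\abs{B_r}$, so Lemma~\ref{MM} applies
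  at $y$ with uniform constants. The function $u=v-w$ vanishes on half
  of $B(y,r)$. Poincar\'e's inequality and \eqref{source} give, with
  norms over $\Omega\cap B(y,r)$,
  \begin{equation}\label{control}
    r^{-2}\norm{u}+\norm{v}+\norm{w}\le Cr^{n/2}E_u(y,r).
  \end{equation}

  Let $f\in H^2_0(\Omega\cap B(y,r))$ solve $\Delta^2f=\Delta^2u$. Then
  $h=u-f$ is clamped biharmonic in $B(y,r)$. As $\Delta w=-k^2w$,
  \[
    \norm{\Delta f}^2=\int\big(\Delta u+k^2V(y)w\big)\Delta\bar f\,dx
    +k^4V(y)\int w\bar f\,dx .
  \]
  The bracket equals $k^2(V(y)-V)w-k^2(1+V)u$, and
  $\norm{f}\le Cr^2\norm{\Delta f}$. By \eqref{control},
  \begin{equation}\label{comparison}
    E_f(y,r)\le Cr^\alpha E_u(y,r).
  \end{equation}

  Let $u=h_j+f_j$ be this splitting at the radius $\tau_j=2^{-j}r$. The
  difference $h_{j+1}-h_j=f_j-f_{j+1}$ is clamped biharmonic in
  $B(y,\tau_{j+1})$. Apply Lemma~\ref{MM} and \eqref{comparison} to the
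  terms of $u=h_0+\sum_{j<J}(h_{j+1}-h_j)+f_J$. This gives
  \[
    E_u(y,\tau_J)\le CE_u(y,r)+C\sum_{j\le J}\tau_j^\alpha E_u(y,\tau_j)
    \le CE_u(y,r)+Cr_0^\alpha\max_{j\le J}E_u(y,\tau_j).
  \]
  For small $r_0$ the maximum can be absorbed, and so
  \begin{equation}\label{monotone}
    E_u(y,\rho)\le CE_u(y,r),\qquad\rho\le r\le r_0.
  \end{equation}

  Let $\rho\le\rho_0:=r_0/4$ and $x\in\Omega\cap B(x_c,\rho)$. Let $y$
  be a nearest boundary point to $x$ and $d=\abs{x-y}<\rho$. Interior
  estimates in $B(x,d)$, followed by \eqref{control} and
  \eqref{monotone}, yield
  \[
    \abs{v(x)}+\abs{w(x)}\le CE_u(y,2d)\le CE_u(y,2\rho)
    \le CE_u(x_c,4\rho).
  \]
  We have $E_u(x_c,r_0)\le CM$ by the interior $H^2$-estimate for
  \eqref{source} in $B(x_c,R)$. The boundedness now follows from
  \eqref{monotone}.

  Assume \eqref{deficit}. By convexity it holds also for all radii
  between $\rho$ and $R$. If $r\le r_0$ and $qr\ge\rho$, then
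  Proposition~\ref{decay} and \eqref{comparison} give
  \[
    E_u(x_c,qr)\le\tfrac14E_h(x_c,r)+q^{-n/2}E_f(x_c,r)
    \le\tfrac12E_u(x_c,r),
  \]
  provided $r_0$ is small. Iteration gives
  $E_u(x_c,4\rho)\le CM\rho^\delta$, where $q^\delta=1/2$.
\end{proof}

For $\omega>\pi$ put $p(\omega)=2/(1-z(\omega))$. For example
$p(3\pi/2)\approx4.39$.

\begin{theorem}[Blow-up at non-convex corners and edges]\label{thmBlowup}
  \leavevmode
  \begin{enumerate}[(a)]
  \item For almost every polygon $\Omega\in\cP_N$ the following holds
    for all constants $V>-1$ outside a countable set. Every transmission
    eigenvalue $k>0$ has a one-dimensional eigenspace, and near each
    corner of angle $\omega>\pi$ neither $v$ nor $w$ is in
    $L^{p(\omega)}$.
  \item Let $\Omega\subset\R^n$ have an edge point of angle $\omega>\pi$
    and let $Q$ be any neighbourhood of it. For all constants $V>-1$
    outside a countable set, there are transmission eigenvalues
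    $k_j\to+\infty$ with eigenfunctions
    $v_j,w_j\notin L^{p(\omega)}(\Omega\cap Q)$.
  \item Let $\Omega\subset\R^n$. For generic $V\in\mathcal A$, all
    eigenfunctions $v,w$ of all real and complex transmission
    eigenvalues are unbounded near every edge point of angle greater
    than $\pi$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $V>-1$ be a nonzero constant and $k>0$, and put
  \[
    a=(2+V)k^2,\qquad\gamma(V)=\frac{1+V}{(2+V)^2}\in(0,\tfrac14).
  \]
  Then $(\Delta+k^2)(\Delta+k^2(1+V))=\Delta^2+a\Delta+\gamma(V)a^2$. By
  \eqref{source}, the map $(v,w)\mapsto v-w$ identifies the eigenspace
  of $k$ with the kernel of $H(a)+\gamma(V)a^2$. The function $\gamma$
  takes each value at most twice. Hence, given a countable set
  $Z\subset(0,\infty)$, only countably many $V$ satisfy
  $\gamma(V)=-\mu_j(a)/a^2$ for some $j$ and some $a\in Z$. For all
  other $V$, no eigenvalue $k>0$ has $a\in Z$.

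  For (a), apply Proposition~\ref{polygons} with each vertex in the role
  of $p_1$. Let $Z$ consist of the $a>0$ that fail to be good for some
  non-convex vertex. If the polygon is convex, let $Z$ consist of those
  for which $H(a)$ has a multiple eigenvalue. This set is countable by
  Step~2 of that proof, since almost every polygon has simple Dirichlet
  spectrum \cite{HJ1}. The claim follows from Lemma~\ref{reduction}.

  For (b), shrink $Q$ to a product of balls. For each singular $j$
  choose $\varphi_j$ such that the analytic function
  $\ell_{\varphi_j}(u_j(a))$ is not identically zero. Let $Z$ consist of
  the positive zeros of all these functions. By
  Proposition~\ref{manyBranches} and $\mu_j(0)>0$, for infinitely many
  singular $j$ there is $a_j>0$ with $\mu_j(a_j)=-\gamma(V)a_j^2$. If
  $a_j\le A$ then $\mu_j(A)<0$, which holds for only finitely many $j$.
  Thus $a_j\to\infty$. For $V$ outside a countable set $a_j\notin Z$,
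  and Lemma~\ref{reduction} applies.

  For (c), it is enough to treat a countable dense set of such edge
  points, and hence a single one, placed at $0$. Choose $s$ with
  $z(\omega)-1+n/2<s<n/2$. If $v$ or $w$ is bounded near $0$, then by
  \eqref{source} we have $u\in W^{2,p}$ near $0$ for all $p<\infty$.
  H\"older's and Poincar\'e's inequalities on dyadic balls give
  $u\in\cV_s(\Omega)$. Proposition~\ref{generic} excludes this for
  generic $V$.
\end{proof}

The angle $\omega_*\approx126.28^\circ$ has the following two
properties, see Blum and Rannacher \cite{BR}. If $\omega>\omega_*$, then
\eqref{root} has a root with $0<\Re z<2$. On a polygon with all angles
less than $\omega_*$, the conditions $u\in H^2_0$ and
$\Delta^2u\in H^{j-4}$ imply $u\in H^j$, for $j=3,4$.

\begin{theorem}[$H^2$-smoothness]\label{thmH2}
  Let $\Omega\subset\R^2$ be a polygon. If all its angles are less than
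  $\omega_*$, then for every $V\in\mathcal A$ all transmission
  eigenfunctions are in $H^2(\Omega)$. If it has a corner of angle
  $\omega>\omega_*$, $\omega\ne\pi$, then for generic $V\in\mathcal A$
  no transmission eigenfunction is $H^2$-smooth near that corner.
\end{theorem}
\begin{proof}
  The equation $A_\sigma(k^2)u=0$ expresses $\Delta^2u$ through
  derivatives of $u$ of order at most three. In the first case we get
  successively $\Delta^2u\in H^{-1}$, $u\in H^3$, $\Delta^2u\in L^2$ and
  $u\in H^4$. By \eqref{source}, $v,w\in H^2(\Omega)$.

  In the second case put the corner at $0$, take a root with
  $0<\Re z<2$, and choose $s$ and $\beta\in(0,1)$ with
  $\Re z<s<1+\beta$. Suppose that $w$, or equivalently $v$, is
  $H^2$-smooth near $0$. Then $\Delta u$ is $C^\beta$ on
  $\overline\Omega$ near $0$, and $u$ has zero Cauchy data on both
  sides. By \cite[Proposition~3.3]{Blasten} such a source vanishes at
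  the corner. Hence $\abs{\Delta u}\le C\abs{x}^\beta$ in a full
  neighbourhood of $0$ in $\R^2$. By the pointwise Schauder estimate,
  $u$ equals a quadratic polynomial up to $O(\abs{x}^{2+\beta})$. The
  polynomial is zero because $u$ vanishes on a sector. The interior
  $H^2$-estimate then gives
  $\norm{\nabla^2u}_{L^2(B_r)}\le Cr^{1+\beta}$, so
  $u\in\cV_s(\Omega)$. Proposition~\ref{generic} excludes this for
  generic $V$.
\end{proof}

\section{Relation to the theory of clamped plates}\label{secPlates}
The fourth order form of \eqref{TE} is standard, see \cite{CGH}, and the
corner singularities of clamped plates are classical
\cite{Kondratiev,BR,KMR}. At a corner of a polygon a solution is a
finite sum of singular functions, homogeneous of degree $1+z$ up to
logarithms, and a smoother remainder. The even singular functions
correspond to \eqref{root} and the odd ones to the nontrivial roots of
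$\sin z\omega=z\sin\omega$. For smooth $V$, the vanishing at convex
corners of polygons can be read off from this expansion, as can the
first half of Theorem~\ref{thmH2}. For general convex sets the essential
input is the Hessian bound of \cite{MM}. Theorem~\ref{thmConvex} adds to
it the decay under the single condition \eqref{deficit}, and the passage
to H\"older-continuous contrasts.

Local theory does not decide whether the coefficient of a singular
function is nonzero for an eigenfunction. That is the content of
Propositions~\ref{manyBranches}--\ref{generic}. Continuing eigenvalue
branches through the space of polygons is the method of Hillairet and
Judge \cite{HJ1}, and the use of transversality for generic properties
of eigenfunctions goes back to Uhlenbeck \cite{Uhlenbeck}.

The expansion also shows that the word ``almost'' cannot be removed from
Theorem~\ref{thmBlowup}(a). Take a polygon symmetric about the
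$x_1$-axis, with a corner on that axis of angle slightly greater than
$\pi$. Restrict $H(a)$ to functions odd in $x_2$. The trial functions
$\psi(x)\exp(i\sqrt{a/2}\,x_1)$, with $\psi\in C_0^\infty(\Omega)$ odd,
show that the lowest eigenvalue is $-(1/4+o(1))a^2$ as $a\to\infty$. So
every nonzero constant $V>-1$ has a real transmission eigenvalue with
odd eigenfunctions. For $\omega$ near $\pi$ the odd exponents have
$\Re z>3/2$, since the root $z=1$ gives no singular function. These
eigenfunctions are therefore bounded at the non-convex corner.

\section{Conclusions}
We proved the two corner phenomena observed in \cite{BLLW}. Vanishing at
convex corners is local and holds for every eigenfunction. Blow-up at
non-convex corners is global. It holds for every real eigenvalue of
almost every homogeneous polygon, and for every eigenvalue of a generic
medium, while symmetry can prevent it. The $H^2$-hypothesis of
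\cite{Blasten} is automatic for smooth contrasts on polygons with angles
below $\omega_*$, and generically false at larger angles.

Several questions are left open. We do not know whether the countable
exceptional set in Theorem~\ref{thmBlowup}(b) can contain anything but
$V=0$, or what proportion of the eigenfunctions blows up on a given
domain. Our blow-up results require a straight edge, and
Theorem~\ref{thmH2} does not cover the angle $\omega_*$ itself. Curved
edges, saddle-shaped conical points and the Maxwell system are natural
next cases.

\begin{thebibliography}{99}

\bibitem{Blasten} E.~Bl{\aa}sten, Nonradiating sources and transmission
eigenfunctions vanish at corners and edges, \emph{SIAM J. Math. Anal.}
50 (2018), 6255--6270.

\bibitem{BLLW} E.~Bl{\aa}sten, X.~Li, H.~Liu and Y.~Wang, On vanishing
and localizing of transmission eigenfunctions near singular points: a
numerical study, \emph{Inverse Problems} 33 (2017), 105001.

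\bibitem{BL} E.~Bl{\aa}sten and H.~Liu, On vanishing near corners of
transmission eigenfunctions, \emph{J. Funct. Anal.} 273 (2017),
3616--3632; addendum, arXiv:1710.08089.

\bibitem{BLcurv} E.~Bl{\aa}sten and H.~Liu, Scattering by curvatures,
radiationless sources, transmission eigenfunctions, and inverse
scattering problems, \emph{SIAM J. Math. Anal.} 53 (2021), 3801--3837.

\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester,
Corners always scatter, \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{BR} H.~Blum and R.~Rannacher, On the boundary value problem of
the biharmonic operator on domains with angular corners, \emph{Math.
Methods Appl. Sci.} 2 (1980), 556--581.

\bibitem{BFHT} A.-S.~Bonnet-Ben Dhia, S.~Fliss, C.~Hazard and
A.~Tonnoir, A Rellich type theorem for the Helmholtz equation in a
conical domain, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 27--32.

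\bibitem{CGH} F.~Cakoni, D.~Gintides and H.~Haddar, The existence of an
infinite discrete set of transmission eigenvalues, \emph{SIAM J. Math.
Anal.} 42 (2010), 237--255.

\bibitem{CV} F.~Cakoni and M.~S.~Vogelius, Singularities almost always
scatter: regularity results for non-scattering inhomogeneities,
\emph{Comm. Pure Appl. Math.} 76 (2023), 4022--4047.

\bibitem{CVsurvey} F.~Cakoni and M.~S.~Vogelius, Transmission
eigenvalues and non-scattering, arXiv:2602.06250 (2026).

\bibitem{Chirka} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer,
1989.

\bibitem{CDR} R.~Connelly, E.~D.~Demaine and G.~Rote, Straightening
polygonal arcs and convexifying polygonal cycles, \emph{Discrete Comput.
Geom.} 30 (2003), 205--239.

\bibitem{DCL} H.~Diao, X.~Cao and H.~Liu, On the geometric structures of
transmission eigenfunctions with a conductive boundary condition and
applications, \emph{Comm. Partial Differential Equations} 46 (2021),
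630--679.

\bibitem{EH} J.~Elschner and G.~Hu, Acoustic scattering from corners,
edges and circular cones, \emph{Arch. Ration. Mech. Anal.} 228 (2018),
653--690.

\bibitem{HJ1} L.~Hillairet and C.~Judge, Generic spectral simplicity of
polygons, \emph{Proc. Amer. Math. Soc.} 137 (2009), 2139--2145.

\bibitem{HJ2} L.~Hillairet and C.~Judge, Spectral simplicity and
asymptotic separation of variables, \emph{Comm. Math. Phys.} 302 (2011),
291--344; erratum, ibid. 311 (2012).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{Kondratiev} V.~A.~Kondratiev, Boundary value problems for
elliptic equations in domains with conical or angular points,
\emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem{KMR} V.~A.~Kozlov, V.~G.~Maz'ya and J.~Rossmann, \emph{Spectral
Problems Associated with Corner Singularities of Solutions to Elliptic
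Equations}, Amer. Math. Soc., 2001.

\bibitem{MM} S.~Mayboroda and V.~Maz'ya, Boundedness of the Hessian of a
biharmonic function in a convex domain, \emph{Comm. Partial Differential
Equations} 33 (2008), 1439--1454.

\bibitem{MP} V.~G.~Maz'ya and B.~A.~Plamenevskii, On the coefficients in
the asymptotics of solutions of elliptic boundary value problems in
domains with conical points, \emph{Math. Nachr.} 76 (1977), 29--60.

\bibitem{SS} M.~Salo and H.~Shahgholian, Free boundary methods and
non-scattering phenomena, \emph{Res. Math. Sci.} 8 (2021), 58.

\bibitem{Uhlenbeck} K.~Uhlenbeck, Generic properties of eigenfunctions,
\emph{Amer. J. Math.} 98 (1976), 1059--1078.

\end{thebibliography}

\end{document}
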